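# Taylor expansion in web models is substitution of power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tasson and Walch showed that web models of linear logic with partial, possibly signed, sums have representable summability and a coherent Taylor expansion. We give a short, self-contained proof. Once sums are made total, a point of $SX$ with coefficients in $A$ is a point of $X$ with coefficients in $A[[t]]$. Taylor expansion is then promotion over $A[[t]]$, and its axioms follow by substitution. We also determine exactly when the underlying web construction is well defined.

## 1. Introduction

**Known results.** Ehrhard and Walch [EW] axiomatized Taylor expansion as a distributive law $\partial:{!S}\to S!$, where $SX$ is the object of summable sequences in $X$. Their sums are positive, as are those in the module models of Tsukada and Asada [TA]. Tasson and Walch [TW] built a general class of web models that includes Köthe spaces and finiteness spaces. Their main theorem says that these are models of linear logic with representable sums and a Taylor expansion.

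The proof in [TW] has three layers:

1. A calculus of partially defined matrix products, with a rearrangement lemma, a covering principle and two characterizations of morphisms.
2. An abstract theory of summability structures and their representability.
3. Results of [EW], whose proofs are stated to carry over: the bimonad theorem, the bimonoid theorem, and the correspondence by mates between Taylor expansions and analytic coalgebras.

The other general route in [EW] assumes a free exponential. It cannot give this theorem, because the exponential of Köthe spaces is not free [GTW]. I know of no other proof.

**What is new.** We replace these layers by three elementary lemmas and the formula
$$(\partial x^!)(t)=x(t)^!.$$
The formula proves both that $\partial$ is a morphism and that it satisfies its axioms. Six of those axioms become a single identity. Signed coefficients are handled once, at the end. No external theorem is used, and the same method verifies the laws of linear logic, which [TW] leave to the reader.

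The statement in [TW] also needs a correction. For some coefficients, their tensor product is not an object, or their $!$ is not a functor. We give necessary and sufficient conditions that exclude this. Their theorem is therefore proved here for every choice of parameters $(R,B)$ for which it is true.

**Credit for ideas.** Reading morphisms as power series goes back to Girard [G] and Lamarche [L]. Expanding $f(\sum x_it^i)$ is the guiding intuition of [EW, TW, Wa], and is Weil's idea of near points [We]. Recovering coefficients by extending scalars is familiar from Roby's polynomial laws [R]. Embedding partial sums in total ones appears in Hoshino [H]. Lemma 3(a) is the usual orthogonality argument [HS, TW], reproved here.

## 2. The theorem

### Coefficients

All index sets are countable. A *partial commutative monoid* (PCM) is a nonempty set with a partial sum on families, subject to two axioms:

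- A singleton family sums to its element.
- If $\sum_{i\in I}x_i$ is defined, then for every partition $(I_k)$ of $I$, with empty blocks allowed, $\sum_k\sum_{i\in I_k}x_i$ is defined and equal to it.

The PCM is *strong* if, conversely, definedness of the iterated sum implies that of the total sum. The empty sum is $0$. Subfamilies of summable families are summable. Taking blocks of size at most one shows that reindexing and zero terms do not affect a sum. Write $x\le y$ if $x+z=y$ for some $z$.

A *partial commutative rig* (PCR) is a PCM with a commutative monoid structure such that $(\sum x_i)(\sum y_j)=\sum_{i,j}x_iy_j$ whenever the left side is defined. It is *complete* if all sums are defined.

Fix a strong PCR $R$ and a downward closed subset $B\subseteq R$. A *unit* is an invertible element of $R$. Fix also a PCR $K$ with an *absolute value* $|\cdot|:K\to R$. This is a multiplicative monoid homomorphism, vanishing exactly at $0$, such that $(k_i)$ is summable if and only if $(|k_i|)$ is, and then $|\sum k_i|\le\sum|k_i|$. The case $K=R$ gives the positive models.

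### Spaces

For $F\subseteq R^I$, let $F^\perp$ consist of those $y$ for which $\langle x,y\rangle=\sum_a x_ay_a$ is defined and lies in $B$ for all $x\in F$. Call $F$ a *covering* if, for each $a$, some $x\in F$ has $x_a$ a unit.

A *space* $X$ is a set $I_X$, its *web*, with a subset $PX=(PX)^{\perp\perp}$ of $R^{I_X}$ such that $PX$ and $(PX)^\perp$ are coverings. We say that $F$ *generates* $X$ if $PX=F^{\perp\perp}$. Write $e_a$ for the basis vectors, and $x^m=\prod_a x_a^{m(a)}$ for a finite multiset $m$.

| Object | Web | Generators ($x\in PX$, $y\in PY$) |
|---|---|---|
| $1$ | $\{*\}$ | $1$ |
| $X\otimes Y$ | $I_X\times I_Y$ | $x\otimes y=(x_ay_b)_{a,b}$ |
| $!X$ | finite multisets $m$ such that some $u\in PX$ is invertible throughout the support of $m$ | $x^!=(x^m)_m$ |
| $D$ | $\mathbb N$ | $(1,1,\dots)$ |

Put $X^\perp=(I_X,(PX)^\perp)$, $\bot=1^\perp$, $X\multimap Y=(X\otimes Y^\perp)^\perp$ and $SX=D\multimap X$. The product $\&_iX_i$ has the disjoint union of the webs as its web, and $P(\&_iX_i)=\prod_iPX_i$. The empty product is $\top$.

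The morphisms $X\to Y$ of the *web model* $\mathbf W_K$ are the $K$-matrices $f$ with $|f|\in P(X\multimap Y)$. Composition is matrix multiplication. A family $(f_i)$ is *summable* if $\sum|f_i|$ is defined and lies in $P(X\multimap Y)$. Its sum is then taken entrywise.

### Well-definedness conditions

**(H1)** $B$ contains a unit, and $wBB\subseteq B$ for some unit $w$.

**(H2)** For every space $X$, every $x\in PX$ and every finite multiset $m\notin I_{!X}$, we have $x^m=0$.

Section 8 shows that both are necessary. Both hold in all the examples of [TW]. There $B$ contains $1$ and is closed under products, which gives (H1). In the weighted relational models, $I_{!X}$ contains all finite multisets. In the other examples, every nonzero element of $R$ is a unit. Either property gives (H2).

### Statement

Let $\pi_i,\sigma:SX\to X$ be the matrices sending $(x_j)_j$ to $x_i$ and to $\sum_jx_j$. The canonical maps $\iota:X\to SX$, $\tau:S^2X\to SX$, $\mathsf l:SX\to S^2X$, $\mathsf c:S^2X\to S^2X$ and $L:SX\otimes SY\to S(X\otimes Y)$ are specified by
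$$\pi_i\iota=\delta_{i0},\qquad \pi_k\tau=\sum_{i+j=k}\pi_i\pi_j,\qquad \pi_i\pi_j\mathsf l=\delta_{ij}\pi_i,$$
$$\pi_i\pi_j\mathsf c=\pi_j\pi_i,\qquad \pi_kL=\sum_{i+j=k}\pi_i\otimes\pi_j.$$

**Theorem.** Assume (H1) and (H2).

**(a) Linear logic.** $\mathbf W_K$ is a $*$-autonomous category with countable products. It is a Seely category (see [M]), with comonad $(!,\mathrm{der},\mathrm{dig})$ and isomorphisms $\mathsf m^0:1\to{!\top}$ and $\mathsf m^2:{!X}\otimes{!Y}\to{!(X\&Y)}$.

**(b) Representable sums.** The hom-sets are PCMs whose empty sums are zero morphisms. The maps $\pi_i,\sigma$ are natural, and the $\pi_i$ are jointly monic. A family $(f_{\mathbf i}:X\to Y)_{\mathbf i\in\mathbb N^n}$ is summable if and only if some $f:X\to S^nY$ satisfies $\pi_{i_1}\cdots\pi_{i_n}f=f_{\mathbf i}$ for all $\mathbf i$. Its sum is then $\sigma\cdots\sigma f$. Composition and tensor distribute over sums in both arguments simultaneously. Currying and pairing preserve and reflect sums.

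**(c) Taylor expansion.** $(S,\iota,\tau,\sigma,\mathsf l,\mathsf c)$ is a bimonad, and $L$ makes its monad symmetric monoidal. There is a natural transformation $\partial:{!S}\to S!$ satisfying
$$S\mathrm{der}\circ\partial=\mathrm{der},\qquad S\mathrm{dig}\circ\partial=\partial\circ{!\partial}\circ\mathrm{dig},\tag{T1}$$
$$S\mathsf m^0\circ\iota=\partial\circ\mathsf m^0,\qquad S\mathsf m^2\circ L\circ(\partial\otimes\partial)=\partial\circ\mathsf m^2,\tag{T2}$$
$$\varphi\circ\partial^{(n)}=\partial^{(k)}\circ{!\varphi}\quad\text{for each }\varphi:S^n\to S^k\text{ among }\pi_0,\iota,\tau,\sigma,\mathsf l,\mathsf c.\tag{T3}$$
Here $\partial^{(0)}=\mathrm{id}$, $\partial^{(1)}=\partial$ and $\partial^{(2)}=S\partial\circ\partial$. In (T2) we identify $S\top$ with $\top$ and $S(X\&Y)$ with $SX\&SY$.

For $f:{!X}\to Y$, the Taylor expansion $Tf=Sf\circ\partial$ has entries
$$(Tf)_{p,(j,b)}=\delta_{j,\,i_1+\dots+i_k}\,\frac{m!}{p!}\,f_{m,b},\tag{T4}$$
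where $p=[(i_1,a_1),\dots,(i_k,a_k)]$, $m=[a_1,\dots,a_k]$ and $m!=\prod_a m(a)!$.

**(d) Analytic coalgebra.** $D$ is a bicommutative bimonoid, and $h_{i,[i_1,\dots,i_n]}=\delta_{i,\,i_1+\dots+i_n}$ defines a coalgebra $h:D\to{!D}$ that induces $\partial$. The bimonoid maps and $e_0:1\to D$ are coalgebra morphisms.

We prove (a), (c) and (d) for total sums in Sections 4–6. Section 7 transfers them to $K$ and proves (b).

## 3. Making sums total

For a PCR $K$, let $\mathcal F(K)$ be the set of formal countable sums $\sum_i[k_i]$, taken up to reindexing and terms $[0]$. With concatenation as sum and $[k][k']=[kk']$, it is a complete PCR. Define a partial evaluation by $\operatorname{val}\sum_i[k_i]=\sum_ik_i$. The PCR axioms say:

**(V1)** $\operatorname{val}\sum_i\alpha_i=\sum_i\operatorname{val}\alpha_i$ if the left side is defined. When $K$ is strong, it suffices that either side be defined.

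**(V2)** $\operatorname{val}(\alpha\beta)=\operatorname{val}\alpha\cdot\operatorname{val}\beta$ if the right side is defined.

**Lemma 1.** $R$ is a downward closed multiplicative submonoid of a complete PCR $\bar R$, such that a family in $R$ is summable exactly when its sum in $\bar R$ lies in $R$. The two sums then agree.

*Proof.* In $\mathcal F(R)$, put $\alpha\sim\beta$ if, for every $r\in R$, the values $\operatorname{val}([r]\alpha)$ and $\operatorname{val}([r]\beta)$ are equal or both undefined. By (V1), this equivalence respects countable sums. It respects multiplication by each $[r]$, hence by each formal sum. So $\bar R=\mathcal F(R)/{\sim}$ is a complete PCR.

If $\operatorname{val}\alpha=x$, then $\alpha\sim[x]$ by (V2). The converse follows by taking $r=1$. Thus $x\mapsto[x]$ identifies $R$ with the classes of those formal sums that have a value. If $\alpha+\beta$ has a value, so does $\alpha$. ∎

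In particular, $B$ is downward closed in $\bar R$, and so is every orthogonal computed in $\bar R$. Also, a sum in $\bar R$ vanishes only if all its terms do. Indeed, $x+y=0$ gives
$$x=x+(y+x)+(y+x)+\cdots=(x+y)+(x+y)+\cdots=0.$$

Call $E\subseteq R$ *bounded* if $vE\subseteq B$ for some unit $v$.

**Lemma 2.** A covering $F\subseteq R^I$ has the same orthogonal in $\bar R^I$ as in $R^I$. It generates a space if and only if each coordinate set $\{x_a:x\in F\}$ is bounded.

*Proof.* If $y\in\bar R^I$ is orthogonal to $F$, then $x_ay_a\in B$ for all $x\in F$ and $a\in I$. Choosing $x_a$ to be a unit shows that $y_a\in R$. If $y_a$ is a unit, the $a$th coordinate set is bounded. Conversely, a unit $v$ bounding that set gives $ve_a\in F^\perp$. ∎

By (H1), $\{1\}$ is bounded and products of bounded sets are bounded. Hence $1$, $D$, $X\otimes Y$ and $!X$ are spaces. So is $\&_iX_i$, since $\prod_iPX_i$ is a covering and is the orthogonal of the covering $\bigcup_i(PX_i)^\perp$, with vectors extended by zero. From now on, orthogonals are computed in $\bar R$.

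## 4. Points

A *normed semiring* is a complete PCR $A$ with a map $\|\cdot\|:A\to\bar R$ that preserves countable sums and finite products and vanishes only at $0$. One example is $\bar R$ itself.

Given units $u_1,\dots,u_n$, the power series semiring $A[[\xi_1,\dots,\xi_n]]$ is normed by
$$\Big\|\sum_m\alpha_m\xi^m\Big\|=\sum_m\|\alpha_m\|u^m.$$
This vanishes only at $0$ because each $u^m$ is a unit. We call these semirings the *extensions* of $A$.

The *points* of a space $X$ over $A$ are
$$X(A)=\{x\in A^{I_X}:\|x\|\in PX\}.$$
Tensors, tuples and promotions $x^!$ of points are points. Put $\mathbf W_A(X,Y)=(X\multimap Y)(A)$. Over $\bar R$ we have, with no side conditions,
$$\langle g,x\otimes y\rangle=\langle gx,y\rangle=\langle x,g^{\mathsf T}y\rangle.\tag{1}$$
So an $A$-matrix $f$ is a morphism exactly when $\|f\|$ maps $PX$ into $PY$. Therefore $\mathbf W_A$ is a category, and its morphisms send points to points over every extension of $A$.

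A *pure point* of $X_1\otimes\dots\otimes X_n$, with any bracketing, is a tensor $x_1\otimes\dots\otimes x_n$ of points. We require $x_i$ to be a promotion when $X_i$ is written as $!Z$, and to be $1$ when $X_i$ is written as $1$.

**Lemma 3.** Let $f$ be an $A$-matrix from $X_1\otimes\dots\otimes X_n$ to $Y$.

(a) If $F_i$ generates $X_i$, and $\|f\|(x_1\otimes\dots\otimes x_n)\in PY$ for all $x_i\in F_i$, then $f$ is a morphism.

(b) $f$ is determined by its values on pure points over extensions of $A$.

*Proof.* (a) For any $\bar R$-matrix $g$, equation (1) shows that $g^{-1}(PY)$ is the orthogonal of $g^{\mathsf T}((PY)^\perp)$. It therefore contains $F^{\perp\perp}$ whenever it contains $F$. Apply this in each argument in turn, to replace $F_i$ by $PX_i$. Then apply it at each bracket, working outwards.

(b) Fix a row of $f$. Suppose its index in a factor $!Z$ is $m$. Choose $u\in PZ$ invertible on the support of $m$. For $a$ in that support, adjoin a variable $\xi_a$ of norm $u_a$. Then $z=\sum_a\xi_ae_a$ is a point, since $\|z\|\le u$. Use $z^!$ in this factor. In a factor $1$, use $1$. In any other factor, with index $a$, use a point $\xi e_a$ obtained in the same way.

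Take disjoint variables for different factors. The coordinates of the resulting pure point are zeros and pairwise distinct monomials, with a monomial at the chosen row. That row of $f$ is the coefficient of this monomial in the image. ∎

Each structural matrix below is given by a formula that is valid over every normed semiring and is preserved by the norm. Its right side is a point. Reading the formula over $\bar R$ therefore shows, by Lemma 3(a), that the matrix is a morphism. Equations are checked on pure points, by Lemma 3(b).

## 5. Linear logic in $\mathbf W_A$

The tensor of matrices satisfies $(f\otimes g)(x\otimes y)=fx\otimes gy$. The associativity, unit and symmetry maps, and their inverses, relabel webs and send pure points to points. Their coherence laws are those of products of sets. Functoriality and naturality hold on pure points.

Currying relabels entries so that $((\operatorname{cur}f)x)y=f(x\otimes y)$. By Lemma 3(a), $f$ is a morphism if and only if $\operatorname{cur}f$ is. This gives the closed structure, with $\mathrm{ev}(f\otimes x)=fx$. Since $P\bot=B$, the space $X\multimap\bot$ is $X^\perp$ up to relabelling, so the category is $*$-autonomous. A matrix into $\&_iX_i$ is a morphism exactly when all its components are, which gives products.

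For the exponential, let $\Phi=(\Phi_b)_{b\in I_Y}$ be a family of formal power series over $A$, in variables indexed by $I_X$. The coefficients of the monomials $m\in I_{!X}$ form a matrix $\widehat\Phi$ from $!X$ to $Y$. If $x$ is a point and $m\notin I_{!X}$, then $\|x^m\|=0$ by (H2), so $x^m=0$. Hence
$$\widehat\Phi\,x^!=\Phi(x).\tag{2}$$
This is the only use of (H2).

By (2), we may define morphisms by
$$(!f)\,x^!=(fx)^!,\qquad \mathrm{der}\,x^!=x,\qquad \mathrm{dig}\,x^!=x^{!!}.$$
Expanding the right sides gives the usual matrices: $\mathrm{der}_{m,a}=\delta_{m,[a]}$, $\mathrm{dig}_{m,[m_1,\dots,m_n]}=\delta_{m,\,m_1+\dots+m_n}$, and
$$(!f)_{m,[b_1,\dots,b_n]}=\sum_{(a_1,\dots,a_n):\,[a_1,\dots,a_n]=m}f_{a_1,b_1}\cdots f_{a_n,b_n}.\tag{3}$$

Since $P(X\&Y)=PX\times PY$, splitting multisets gives a bijection $I_{!(X\&Y)}\cong I_{!X}\times I_{!Y}$. The web of $!\top$ is a singleton. The corresponding relabellings satisfy
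$$\mathsf m^2(x^!\otimes y^!)=(x,y)^!,\qquad \mathsf m^01=0^!,$$
so they and their inverses are morphisms.

The axioms of a Seely category follow by evaluating both sides on a pure point. Here $p_1,p_2$ are the product projections.

| Axiom | Common value |
|---|---|
| $!\mathrm{id}=\mathrm{id}$; $\ {!g}\circ{!f}={!(gf)}$ | $x^!$; $\ (gfx)^!$ |
| naturality of $\mathrm{der}$, $\mathrm{dig}$, $\mathsf m^2$ | $fx$; $\ (fx)^{!!}$; $\ (fx,gy)^!$ |
| $\mathrm{der}\circ\mathrm{dig}=\mathrm{id}={!\mathrm{der}}\circ\mathrm{dig}$ | $x^!$ |
| $\mathrm{dig}\circ\mathrm{dig}={!\mathrm{dig}}\circ\mathrm{dig}$ | $x^{!!!}$ |
| associativity, symmetry and unit laws of $\mathsf m$ | $(x,y,z)^!$; $\ (y,x)^!$; $\ x^!$ |
| $!\langle !p_1,!p_2\rangle\circ\mathrm{dig}\circ\mathsf m^2=\mathsf m^2\circ(\mathrm{dig}\otimes\mathrm{dig})$ | $(x^!,y^!)^!$ |

## 6. Taylor expansion in $\mathbf W_A$

Since $(1,1,\dots)$ generates $D$, Lemma 3(a) gives
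$$P(SX)=\Big\{(x_i)_i:\sum_ix_i\in PX\Big\}.$$
Give the variables $r,s,t,t_i$ norm $1$, and write $x(t)=\sum_ix_it^i$. The equality above says that
$$(SX)(A)=X(A[[t]]),\qquad\text{and hence}\qquad (S^nX)(A)=X(A[[t_1,\dots,t_n]]).\tag{4}$$
Under this identification, $Sf$ acts as $f$, and $\pi_i$ extracts a coefficient. Thus $\pi_i$ is natural and $S$ preserves products.

### The bimonad

A *substitution* is a homomorphism $A[[t_1,\dots,t_n]]\to A[[t_1,\dots,t_k]]$ that fixes $A$ and replaces each variable by $0$ or by a monomial, possibly $1$. Applied coordinatewise, it is a $0/1$ matrix from $S^nX$ to $S^kX$. It does not increase norms, so it is a morphism. It commutes with $A$-matrices, so it is natural.

Comparing coefficients shows that the canonical maps are the following substitutions:
$$\begin{aligned}
\pi_0&:x(t)\mapsto x(0),&\quad \iota&:x\mapsto x\ \text{(constant)},&\quad \tau&:x(s,t)\mapsto x(t,t),\\
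\sigma&:x(t)\mapsto x(1),& \mathsf l&:x(t)\mapsto x(st),& \mathsf c&:x(s,t)\mapsto x(t,s).
\end{aligned}$$

The unit and counit laws return $x(t)$. Both sides of associativity give $x(t,t,t)$, and both sides of coassociativity give $x(rst)$. The distributive laws and the Yang–Baxter equation for $\mathsf c$ say that substituting in some variables commutes with moving another variable past them. The remaining bimonad laws are
$$\sigma\iota=\mathrm{id},\qquad \mathsf l\iota=\iota\iota,\qquad \sigma\tau=\sigma\sigma,\qquad \mathsf l\tau=(\tau*\tau)\circ S\mathsf c_S\circ(\mathsf l*\mathsf l),$$
where $*$ is horizontal composition. Their common values are $x$, $x$, $x(1,1)$ and $x(st,st)$.

The map $L$ sends $x\otimes y$ to $x(t)\otimes y(t)$. It is natural, associative, unital and symmetric because the tensor over $A[[t]]$ is. It commutes with $\iota$ and $\tau$ because substitutions preserve products.

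### The distributive law

For a point $x$ of $SX$, define
$$\boxed{(\partial x^!)(t)=x(t)^!.}\tag{5}$$
On the left, $x$ is promoted as a point of $SX$ over $A$. On the right, $x(t)$ is promoted as a point of $X$ over $A[[t]]$.

Each coefficient on the right is a polynomial in the coordinates of $x$, so (2) supplies the matrix $\partial$. The right side lies in $(!X)(A[[t]])=(S!X)(A)$, so $\partial$ is a morphism. We now evaluate the axioms on pure points.

*Naturality.* Both sides give $(f\,x(t))^!$.

*(T1).* Both sides of the first equation give $x(t)$. The left side of the second gives $x(t)^{!!}$. For its right side, put $y=\partial x^!$. Then $(!\partial)\,\mathrm{dig}\,x^!=y^!$, and $(\partial y^!)(t)=y(t)^!=x(t)^{!!}$.

*(T2).* Both sides of the first equation give $0^!$. Both sides of the second give $(x(t),y(t))^!$.

*(T3).* By iterating (5), $\partial^{(n)}$ sends $x^!$ to $x(t_1,\dots,t_n)^!$. At coordinate $m$, the required equation is therefore
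$$\varphi\big(x(t_1,\dots,t_n)^m\big)=\big(\varphi\,x(t_1,\dots,t_n)\big)^m.$$
This holds because $\varphi$ is a homomorphism.

*(T4).* The multinomial theorem gives
$$x(t)^m=\prod_a\Big(\sum_ix_{i,a}t^i\Big)^{m(a)}=\sum_p\frac{m!}{p!}\,x^p\,t^{i_1+\dots+i_k},$$
where $p=[(i_1,a_1),\dots,(i_k,a_k)]$ ranges over the multisets with $[a_1,\dots,a_k]=m$. This gives the entries of $\partial$, and hence of $Sf\circ\partial$.

The entry $f_{m,b}$ in (T4) exists, because $p\in I_{!SX}$ implies $m\in I_{!X}$. To see this, take $u\in P(SX)$ invertible on the support of $p$. Keep one invertible coordinate $u_{i,a}$ for each $a$ in the support of $m$. The resulting vector is below $\sum_iu_i$, so it lies in $PX$.

### The coalgebra

For $z$ a monomial or $0$, the vector $\gamma(z)=(z^i)_{i\in\mathbb N}$ is a point of $D$. Call tensors of such points *geometric*. A matrix out of $D^{\otimes n}$ is specified by its value at $\gamma(t_1)\otimes\dots\otimes\gamma(t_n)$. By Lemma 3(a), it is a morphism if that value is a point. Its values at other geometric points follow by substitution.

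The unit, multiplication, counit and comultiplication of $D$ are
$$1\mapsto\gamma(1),\qquad \gamma(s)\otimes\gamma(t)\mapsto\gamma(st),\qquad \gamma(t)\mapsto1,\qquad \gamma(t)\mapsto\gamma(t)\otimes\gamma(t).$$
They form a bicommutative bimonoid, since monomials form a commutative monoid and the last two maps discard and copy. Moreover $e_0=\gamma(0)$ and $h\gamma(t)=\gamma(t)^!$. The two coalgebra laws have common values $\gamma(t)$ and $\gamma(t)^{!!}$.

The lax monoidal structure of $!$ is
$$\mu^0={!((\mathsf m^0)^{-1})}\circ\mathrm{dig}\circ\mathsf m^0,\qquad \mu^2={!\big((\mathrm{der}\otimes\mathrm{der})(\mathsf m^2)^{-1}\big)}\circ\mathrm{dig}\circ\mathsf m^2.$$
These maps send $1$ to $1^!$ and $x^!\otimes y^!$ to $(x\otimes y)^!$. So the induced coalgebra on $D^{\otimes n}$ sends every geometric point $q$ to $q^!$. If $f$ is a bimonoid map or $e_0$, it preserves geometric points. Both sides of its coalgebra morphism equation thus send $q$ to $(fq)^!$.

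Finally, $h$ induces $\partial$, in the sense that
$$\partial=\operatorname{cur}\big({!\mathrm{ev}}\circ\mu^2\circ(\mathrm{id}\otimes h)\big).$$
Indeed, $\mathrm{ev}(x\otimes\gamma(t))=x(t)$, so both uncurried maps send $x^!\otimes\gamma(t)$ to $x(t)^!$.

## 7. Returning to partial sums

Take $A=\mathcal F(K)$, with $\|\sum[k_i]\|=\sum|k_i|\in\bar R$. By the axioms of an absolute value, this is a normed semiring, and:

**(V3)** If $\|\alpha\|\in R$, then $\operatorname{val}\alpha$ is defined and $|\operatorname{val}\alpha|\le\|\alpha\|$.

By (V3) and downward closure, entrywise evaluation maps $\mathbf W_A(X,Y)$ to $\mathbf W_K(X,Y)$. It is onto, because a $K$-matrix $f$ has the entrywise lift $[f]$, of norm $|f|$.

**Proof of (a), (c) and (d).** The entries of $gf$, $f\otimes g$, $!f$, $Sf$, $\operatorname{cur}f$ and $\langle f_i\rangle$ are sums of finite products of entries of the arguments. The entries of the structural matrices are finite sums of $1$'s. All of these are morphisms in $\mathbf W_A$. By (V1)–(V3), the corresponding sums are therefore defined in $K$, and evaluation preserves all these operations. For example,
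$$\operatorname{val}\big((gf)_{a,c}\big)=\sum_b\operatorname{val}(f_{a,b}\,g_{b,c})=\sum_b\operatorname{val}(f_{a,b})\operatorname{val}(g_{b,c}).$$
Parts (a), (c) and (d) consist of equations between these operations. To prove one in $\mathbf W_K$, lift its arguments, use the equation in $\mathbf W_A$, and evaluate.

**Proof of (b).** By definition, $(f_i)$ is summable exactly when $\sum[f_i]$ is a morphism of $\mathbf W_A$.

Suppose more generally that $(g_i)$ are $A$-matrices whose sum is a morphism. Each $g_i$ is then a morphism, and $\sum|\operatorname{val}g_i|\le\|\sum g_i\|$. So $(\operatorname{val}g_i)$ is summable, and its sum is $\operatorname{val}\sum g_i$ by (V1).

Applied to $g_k=\sum_{i\in I_k}[f_i]$, this gives the partition axiom. Applied to the double families $[f'_j][f_i]$ and $[f_i]\otimes[f'_j]$, it gives distributivity. Singleton and empty sums are immediate. Currying and pairing only relabel entries, and they preserve and reflect being a morphism. Hence they preserve and reflect sums.

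Naturality of $\pi_i$ and $\sigma$ descends from $\mathbf W_A$. A $K$-matrix $f$ from $X$ to $S^nY$ is just a family of blocks $f_{\mathbf i}=\pi_{i_1}\cdots\pi_{i_n}f$, which gives joint monicity. By (4), $f$ is a morphism exactly when $\sum_{\mathbf i}|f_{\mathbf i}|$ maps $PX$ into $PY$, that is, when the family is summable. In that case
$$\sigma\cdots\sigma f=\operatorname{val}(\sigma\cdots\sigma[f])=\operatorname{val}\sum_{\mathbf i}[f_{\mathbf i}]=\sum_{\mathbf i}f_{\mathbf i}.$$
This completes the proof of the theorem. ∎

*Remarks.* Part (b) does not use (H2). The proof also works if only $|kk'|\le|k||k'|$, as happens for finiteness spaces over a rig with zero divisors. In that case, let $A$ consist of formal sums of pairs $(k,r)$ with $|k|\le r$. Take values from the first components and norms from the second, and lift $k$ to $(k,|k|)$.

## 8. The two conditions are necessary

This section is not needed for the proof. It shows that the theorem loses no generality. The claim of [TW] includes the case $K=R$, so it implies the hypotheses of the following proposition.

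**Proposition.** If $1$ and $\bot\otimes\bot$ are spaces, then (H1) holds. If, in addition, (3) defines a functor on $\mathbf W_R$, then (H2) holds.

*Proof.* By Lemma 2, if $1$ is a space then $\{1\}$ is bounded, so $B$ contains a unit. Since $P\bot=B$, the covering $BB$ generates $\bot\otimes\bot$. By Lemma 2 again, $BB$ is bounded. This is (H1).

Now let $x\in PX$, and let $m\notin I_{!X}$ have size $n$. Choose units $v_a$ bounding the coordinates of $PX$. The diagonal matrix $f=\operatorname{diag}(v_a)$ is a morphism from $X$ to $Y=\&_{a\in I_X}\bot$. The web of $!Y$ contains all finite multisets, because $B$ contains a unit. Column $m$ of $!f$ is zero, since its only possible nonzero entry would be in the missing row $m$.

Regard $x$ as a morphism $1\to X$. Functoriality gives
$$v^mx^m=\big(!(fx)\big)_{n[*],m}=({!f}\circ{!x})_{n[*],m}=0.$$
Since $v^m$ is a unit, $x^m=0$. ∎

Neither condition is automatic.

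- **(H1) can fail.** Let $R=\mathbb R_{\ge0}^2$, with componentwise products and convergent sums, and let $B=\{(p,q):\min(p,q)\le1\}$. Then $(n,1)(1,n)=(n,n)$ lies in $BB$ for every $n$. So $BB$ is unbounded, and $\bot\otimes\bot$ is not a space.

- **(H2) can fail while (H1) holds.** Let $R=B=[0,1]$, with a sum defined when it is at most $1$. The only unit is $1$. Take the space with web $\{a,b\}$ and $PX=\{x:x_a+x_b\le1\}$. Then $[a,b]\notin I_{!X}$, but $x=(\frac12,\frac12)$ has $x^{[a,b]}=\frac14$. So $!$ is not a functor.

## References

[EW] T. Ehrhard and A. Walch, *Coherent Taylor expansion as a bimonad*, Math. Structures Comput. Sci. 35 (2025). arXiv:2310.01907.

[G] J.-Y. Girard, *Normal functors, power series and λ-calculus*, Ann. Pure Appl. Logic 37 (1988), 129–177.

[GTW] G. Geoffroy, C. Tasson and A. Walch, *Characterization of free exponential by finitary approximants*, arXiv:2612.05559 (2026).

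[H] N. Hoshino, *A representation theorem for unique decomposition categories*, Electron. Notes Theor. Comput. Sci. 286 (2012).

[HS] M. Hyland and A. Schalk, *Glueing and orthogonality for models of linear logic*, Theoret. Comput. Sci. 294 (2003).

[L] F. Lamarche, *Quantitative domains and infinitary algebras*, Theoret. Comput. Sci. 94 (1992), 37–62.

[M] P.-A. Melliès, *Categorical semantics of linear logic*, Panoramas et Synthèses 27 (2009).

[R] N. Roby, *Lois polynomes et lois formelles en théorie des modules*, Ann. Sci. École Norm. Sup. 80 (1963).

[TA] T. Tsukada and K. Asada, *Linear-algebraic models of linear logic as categories of modules over Σ-semirings*, LICS 2022. arXiv:2204.10589.

[TW] C. Tasson and A. Walch, *Absolute convergence and Taylor expansion in web based models of Linear Logic*, arXiv:2603.25215 (2026).

[Wa] A. Walch, *Compositional Taylor expansion in cartesian differential categories*, LICS 2025, 748–760. arXiv:2502.09066.

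[We] A. Weil, *Théorie des points proches sur les variétés différentiables*, Colloque de géométrie différentielle, Strasbourg, CNRS (1953).
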